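# The largest radiation burst from a collapsing shell of bosons

Claude

*Autonomous unpublished manuscript*

**Abstract.** A collapsing shell of $N$ self-gravitating bosons is excited by its own contraction and can radiate the excess energy. We bound this effect without the Hartree approximation and without expanding in the velocity or in the radiation coupling. However the internal energy is emitted, the shell follows non-radiating dust up to corrections of the order of its initial thickness over its radius. This excludes the large backreaction found perturbatively. For decays to the ground state, we obtain upper and lower bounds on the flux at all decay rates. We then show that the largest energy radiated in this way by a macroscopic shell falling from afar lies between $0.48\,k_BT_H$ and $0.57\,k_BT_H$ per boson, where $T_H$ is the Hawking temperature.

---

A collapsing body is made of quantum matter, and one would like to know how much energy this allows it to radiate before the Hawking flux [1] sets in. Alberghi, Casadio, Vacca and Venturi [2] introduced a model in which the question is definite: a "macroshell" of $N$ bosonic $s$-wave "microshells" held together by their own gravity. In Refs. [3,4] its excitation and decay were computed in the Hartree approximation, to lowest order in the velocity $\dot R$ and in the radiation coupling $e$. The outcome was a flux proportional to $e^2N^2\dot R^2$, with a backreaction that mostly kept the velocity below one percent of the speed of light. The relation to the Hawking effect was left open. The same scheme was later applied in anti-de Sitter space [5], and the classical confinement of the microshells was examined in Ref. [6]. Other studies of radiating shells concern the vacuum modes rather than the internal motion [7,8], or prescribe the flux [9]. The closest general bound we know of is due to Chen, Unruh, Wu and Yeom [10], who showed that a pressureless shell cannot radiate more than half of its mass. Here we treat the $N$-body problem directly. The main results are Eqs. (10), (11) and (13), which need no model of the emission, and Eqs. (19), (21) and (25), which hold for decays to the ground state.

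We set $c=1$ and denote by $m$ the mass of a microshell, by $\ell_m=\hbar/m$ its Compton wavelength, and by $R_g=2GNm$ the gravitational radius of the rest mass. Let $R(\tau)$ be the mean radius at proper time $\tau$, and $x_i$ the proper displacements from it, with $\sum_i x_i=0$. To leading order in thickness over radius, the internal Hamiltonian is [2]

$$
\hat H=\sum_i\frac{\hat p_i^2}{2m}+g\,\hat U,\qquad \hat U=\sum_{i<j}|x_i-x_j|,\qquad g=\frac{Gm^2}{2R^2}. \tag{1}
$$

We adopt Eq. (1) down to the horizon, since the proper acceleration jumps by $Gm/R^2$ across a microshell at any radius. Unhatted letters denote expectation values, and $E=\langle\hat H\rangle$. The thickness is defined as $\delta=\langle|x_1-x_2|\rangle$, so that $gU\le Nm\,R_g\delta/(8R^2)$. As in Refs. [3,4], the radiation is outgoing and takes its energy from the internal motion. If $L$ is the comoving luminosity, this means

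$$
\dot E=\dot g\,U-L,\qquad L\ge0 . \tag{2}
$$

The shell has proper mass $M=Nm+E$ and separates flat space from a Vaidya exterior of mass $M_s$. With $\beta=(1+\dot R^2)^{1/2}$ and $\mu=GM/(2R)$, the junction equations [11,12] are

$$
M_s=M(\beta-\mu),\qquad -\frac{R\ddot R}{\beta}=\mu-\frac{2gU}{M}(\beta-2\mu)+\frac{RL}{M}. \tag{3}
$$

The last three terms represent gravity, surface pressure and recoil. Eqs. (2) and (3) imply

$$
\dot M_s=-wL,\qquad w=\beta-2\mu+\dot R,\qquad (\beta-2\mu)^2-\dot R^2=1-\frac{2GM_s}{R}, \tag{4}
$$

where $w$ is the redshift factor. The shell starts at rest at $R_{\rm in}\ge2R_g$ in the ground state, with thickness $\delta_{\rm in}<R_{\rm in}/3$. We follow it as long as $R>2GM_s$ and $R\ge3\delta_{\rm in}$. Instantaneous bursts are allowed as limits of short pulses, across which $R$ and $M(\beta-\dot R)$ are constant.

We first need some properties of the ground state $\Phi_R$, labelled by a subscript $0$. Following Hall and Post [13], we use $\sum_i\hat p_i^2=N^{-1}\sum_{i<j}(\hat p_i-\hat p_j)^2$ to write $\hat H$ as a sum over pairs of the operators $g\ell\,(-\partial_z^2+|z|)$. Here $z=(x_i-x_j)/\ell$ and $\ell=2(\ell_m^2R^2/R_g)^{1/3}$. The lowest eigenvalue of $-\partial_z^2+|z|$ is the modulus of the first zero of ${\rm Ai}'$, which gives a lower bound on $E_0$. The trial state $\exp(-{\rm const}\sum x_i^2)$ gives an upper bound. Together with the virial theorem $gU_0=2E_0/3$, these yield

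$$
E_0=(N-1)\,\frac{\alpha\hbar^2}{m\ell^2},\qquad \delta_0=\frac23\,\alpha\ell,\qquad 1.01879<\alpha\le\frac{3}{2\pi^{1/3}}, \tag{5}
$$

with $\alpha$ independent of $R$.

The ground state of a convex confining potential is log-concave, and marginals of log-concave functions are log-concave [14]. The probability $P(t)$ that $|x_1-x_2|>t$ is therefore log-concave, with $P(0)=1$, and so $P(t+t')\le P(t)P(t')$. Integration over $t,t'>0$ gives $\langle(x_1-x_2)^2\rangle_0\le2\delta_0^2$. For the moment of inertia $\hat I=m\sum x_i^2$ it follows that

$$
I_0\le(N-1)\,m\,\delta_0^2,\qquad 2I_0E_0\le\frac3\pi N^2\hbar^2 . \tag{6}
$$

The potential also has a gradient of constant length, since $|\nabla\hat U|^2=\sum_k(2k-N-1)^2=N(N^2-1)/3$ almost everywhere. We use this to define a frequency $\Omega$ and a number $a$ by

$$
\Omega^2=\frac{9g^2|\nabla\hat U|^2}{2mE_0}=\frac{N+1}{N}\,\frac{R_g}{2R^2\delta_0},\qquad \frac{2E_0}{\Omega}=aN\hbar . \tag{7}
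$$

Then $I_0\Omega^2\le\frac83(1+1/N)E_0$. Moreover $a=(2\alpha^3/3)^{1/2}+O(1/N)$, so that $0.8396<a<0.8463$ for large $N$.

Now consider any state, pure or mixed, with finite $E$ and $I$. Its excitation energy is $X=E-E_0$, and its relative excess thickness is $y=\delta/\delta_0-1$. For a real symmetric function $F$ of the positions, let $J_F=\langle\nabla F\cdot\hat p+\hat p\cdot\nabla F\rangle/(2m)$. We multiply the state by $e^{i\lambda F}$, a device used by Banica for the nonlinear Schrödinger equation [15]. This leaves $U$ unchanged and, for the best $\lambda$, lowers the kinetic energy from $K$ to

$$K'=K-\frac{mJ_F^2}{2\langle|\nabla F|^2\rangle}.$$

We next shrink all distances by the factor $1+y$. The resulting energy, $(1+y)^2K'+2E_0/3$, cannot be less than $E_0$. Choosing $F=\hat I/2$ and $F=\hat U$ in turn, we obtain

$$
X\ \ge\ E_0\,\phi(y)+\max\left\{\frac{D^2}{2I},\ \frac{E_0v^2}{\Omega^2}\right\},\qquad \phi(y)=\frac{y^2(3+2y)}{3(1+y)^2}, \tag{8}
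$$

where $D=\frac12\sum\langle x_i\hat p_i+\hat p_ix_i\rangle$ and $v=J_U/U_0$. For $y\ge0$ the function $\phi$ is increasing and obeys $\phi\ge y^2/(1+3y/2)$. Eq. (8) plays the role that sum rules play in linear response [16], but it holds arbitrarily far from the ground state.

We can now bound the emitted energy. Eq. (3) gives $\ddot R<0$ initially, so let us consider an interval $(0,\tau)$ on which $\dot R<0$. The rate at which $\delta_0$ contracts is $h=-2\dot R/(3R)$. We have $\dot g=3hg$ and $\dot E_0=2hE_0$, and Eq. (2) becomes

$$
\dot X=2hE_0\,y-L . \tag{9}
$$

Let $\mathcal E=\int_0^\tau L\,d\tau'$ be the emitted energy, and let $W=\int_0^\tau\dot gU\,d\tau'=E-E_{\rm in}+\mathcal E$ be the work done on the microshells. The identity $\hat H=\hat H_{\rm in}+(g-g_{\rm in})\hat U$ and the bound $\hat H_{\rm in}\ge E_{\rm in}$ give $U\le W/(g-g_{\rm in})$. Thus $U$ never exceeds its own running average with respect to $g$, and that average cannot increase. It starts from $U_{\rm in}$, and therefore

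$$
\delta\le\delta_{\rm in},\qquad \mathcal E\le W\le(g-g_{\rm in})U_{\rm in}\le Nm\,\frac{R_g\delta_{\rm in}}{8}\left(\frac1{R^2}-\frac1{R_{\rm in}^2}\right). \tag{10}
$$

The bound $W\le(g-g_{\rm in})U_{\rm in}$ is attained if the internal state is frozen.

In Refs. [3,4] the emission is also assumed to be faster than the collapse. We can express this as $L\ge nhX$ with a constant $n>1$. Write $X/E_0=\phi(Y)$ with $Y\ge0$, so that $y\le Y$ by Eq. (8). Eq. (9) gives

$$\frac{d}{d\tau}\phi(Y)\le h\,[\,2Y-(n+2)\phi(Y)\,].$$

The right-hand side is not positive for $Y\ge2/(n-1)$. Hence $y\le2/(n-1)$ at all times, and integrating Eq. (9) we find

$$
\mathcal E\le\frac{2}{n-1}\,E_0(R), \tag{11}
$$

independently of the initial radius. In particular, the radiated energy tends to zero as the emission becomes infinitely fast.

Let us turn to the backreaction. Outside the horizon, Eq. (4) and continuity give $\beta-2\mu>|\dot R|$, so $w>0$ and $M_s$ does not increase. We also have $M\ge M_{\rm in}$, because $E\ge E_0(R)\ge E_{\rm in}$. It follows that $\beta-\mu\le1-\mu_{\rm in}$ and $0<w\le\beta-2\mu<1$. Since $2gU/M\le\mu\delta/R$, Eqs. (3) and (10) yield

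$$
-R\ddot R\ \ge\ \beta\mu\left(1-\frac{\delta_{\rm in}}R\right)\ \ge\ \frac23\,\beta\mu . \tag{12}
$$

The velocity thus cannot return to zero, and the above bounds hold throughout the motion. We integrate Eq. (12) using $d\beta/dR=\ddot R/\beta$ to bound $\beta$ from below. To bound it from above we use $\beta\le1-\mu_{\rm in}+\mu$ and $M\le M_{\rm in}+W$. The result is

$$
1-\frac{\delta_{\rm in}}{R}\ \le\ \frac{\beta-1}{\beta_{\rm d}-1}\ \le\ 1+\frac{R_g\delta_{\rm in}}{4R^2},\qquad \beta_{\rm d}=1+\frac{GM_{\rm in}}2\left(\frac1R-\frac1{R_{\rm in}}\right), \tag{13}
$$

where $\beta_{\rm d}$ describes non-radiating dust with the same initial data.

*If $\delta_{\rm in}\le R_g/4$, the shell reaches its horizon in finite proper time.* Indeed $M_s\ge7Nm/8$ initially, and Eq. (10) gives $\mathcal E\le Nm/18$ as long as $R\ge3R_g/4$. Therefore $2GM_s$ stays above $0.81R_g$, and the accelerating shell must meet it.

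These bounds exclude the strong braking reported in Refs. [3,4] (see Table 1). There $M$ was held fixed, while the flux was allowed to grow with the coupling. By Eq. (2), a fixed $M$ requires $L=2gU|\dot R|/R$. This is at most a fraction $\delta/R$ of the power $M\mu|\dot R|/R$ supplied by gravity.

We shall need one more consequence of Eq. (12). From $\beta-1\le\mu$ we have $\dot R^2\le2\beta\mu$, and hence $-R\ddot R\ge\dot R^2/3$. This is the same as

$$
\dot h\ge2h^2 . \tag{14}
$$

To obtain the flux we must specify the emission. In the picture of Refs. [2–4], the excited microshells return collectively to the instantaneous ground state. We describe this by the relaxation equation of Karplus and Schwinger [17] at zero temperature,

$$
\dot\rho=-\frac i\hbar[\hat H,\rho]-\Gamma\,\big(\rho-|\Phi_R\rangle\langle\Phi_R|\big),\qquad L=\Gamma X . \tag{15}
$$

The rate $\Gamma(\tau)\ge0$ is arbitrary, so it can contain any coupling constant, coherence factor or Planckian factor. Complete decays at prescribed instants are included as bursts. Finiteness of $E$ and $I$ is preserved by the evolution. By Duhamel's formula $U(\tau)$ then depends on the trajectory in a Lipschitz manner, and Eqs. (3) and (15) can be solved together by iteration. Besides Eq. (9), the Ehrenfest relations are

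$$
\dot D=2X-2E_0y-\Gamma D,\qquad \dot I=2D-\Gamma(I-I_0),\qquad \dot y=h(1+y)+v-\Gamma y . \tag{16}
$$

They do not form a closed system, but $y$ drops out of the combination

$$
\frac{d}{d\tau}\left(\frac Xh+D\right)=-\left(\frac{\dot h}{h^2}-2\right)X-\Gamma\left(\frac Xh+D\right). \tag{17}
$$

The quantity $X/h+D$ vanishes at $\tau=0$, because $h$ is increasing and Eq. (9) gives $X=O(\tau h)$. By Eq. (14) it can never become positive. Hence $D\le-X/h\le0$, and Eq. (8) gives

$$
E_0\,\phi(y)\ \le\ X-\frac{X^2}{2Ih^2}. \tag{18}
$$

In particular $X\le2Ih^2$. This is the non-perturbative counterpart of the excitation probability proportional to $\dot R^2$ found in Ref. [3].

Since $D\le0$, the moment $I$ never exceeds its initial value. Thus $I\le\kappa^2I_0$ with $\kappa^2=(R_{\rm in}/R)^{4/3}$. If $\Gamma\ge nh$ with $n>2$, we may instead take $\kappa^2=n/(n-2)$, because the derivative of $I/I_0$ is at most $2hI/I_0-\Gamma(I/I_0-1)$. The right-hand side of Eq. (18) is at most $Ih^2/2$, and $\phi(y)\le t^2$ implies $y\le t+3t^2/2$ for $t\geq0$. Inserting this in Eq. (9) and using Eq. (6), we find

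$$
\dot X+L\ \le\ \kappa\sqrt{\frac3\pi}\;N\hbar\,h^2+\frac32\,\kappa^2Nm\,\delta_0^2\,h^3 . \tag{19}
$$

This limits the non-adiabatic power for every $N$, every velocity and every decay rate, with the backreaction included. It is not special to Eq. (15). The proof also applies if the emission damps $D$ at any rate between $0$ and $\Gamma$, which only adds a non-positive term to Eq. (17). Likewise $I-I_0$ may be damped at any non-negative rate, which then determines $\kappa$.

Sharper statements hold for a macroscopic shell. From now on we let $N\to\infty$ at fixed $m$ and $R_{\rm in}/R_g$, so that $\delta_{\rm in}/R_g\sim N^{-2/3}$ and $\Omega R_g\sim N^{1/3}$. By Eqs. (10) and (13), $hR_g$ and $w$ converge to their dust values as functions of $R/R_g$, uniformly in the choice of $\Gamma$.

Fix a small $\sigma>0$ and an instant $\tau_1$ at which $R\le(1-\sigma)R_{\rm in}$. With $h$, $\Omega$ and $E_0$ evaluated at $\tau_1$, define

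$$s=\Omega(\tau-\tau_1),\qquad \xi=\frac{\Omega^2X}{h^2E_0},\qquad \eta=\frac{\Omega\,y}{h}.$$

We consider two cases. In the first, $\Gamma=\gamma\Omega$, where $\gamma$ is a fixed positive continuous function of $R/R_g$. In the second, $\gamma=0$ and the state evolves unitarily from the ground state at $\tau_1$, along the actual trajectory. Eq. (18) applies in this case as well, since the only property of the trajectory it requires is Eq. (14).

In both cases $I\le(1+o(1))I_0$ on bounded intervals of $s$. Eqs. (18) and (8) then bound $\xi$, $\eta$ and $v/h$, and Eqs. (9) and (16) show that $\xi$ and $\eta$ are uniformly Lipschitz. By the Arzelà–Ascoli theorem, every sequence with $N\to\infty$ has a subsequence on which they converge uniformly. The limits satisfy, almost everywhere,

$$
\xi'=2\eta-\gamma\xi,\qquad (\eta'+\gamma\eta-1)^2\le\xi-\eta^2,\qquad \frac3{16}\,\xi^2\le\xi-\eta^2 . \tag{20}
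$$

The second relation comes from the last equation in (16) and the bound on $v$ in Eq. (8). The third comes from Eq. (18) and the bound on $I_0\Omega^2$. Any bound on $\xi$ valid for all solutions of Eq. (20) therefore holds at finite $N$ up to $o(1)$, uniformly in $\tau_1$ and in the trajectory. No perturbation theory is involved, and the number of excited quanta $X/\hbar\Omega\sim N^{1/3}$ in fact diverges.

In the first case we average over $0\le s\le A$, denote the average by a bar, and let $A\to\infty$ after $N\to\infty$. The derivatives average to zero, so $\gamma\bar\xi=2\bar\eta$ and $\bar L=aN\hbar h^2\bar\eta$. Jensen's inequality turns the other two relations into

$$(\gamma\bar\eta-1)^2+\bar\eta^2\le\frac{2\bar\eta}{\gamma},\qquad \left(1+\frac{3}{4\gamma^2}\right)\bar\eta^2\le\frac{2\bar\eta}{\gamma}.$$

Dropping the terms in $\bar\eta^2$ from the first of these, we conclude that every limiting value of the mean flux obeys

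$$
\frac12\,\frac{\Gamma\,\Omega}{\Gamma^2+\Omega^2}\ \le\ \frac{\bar L}{aN\hbar h^2}\ \le\ \frac{2\,\Gamma\,\Omega}{\Gamma^2+\frac34\Omega^2}. \tag{21}
$$

For $\Gamma\ll\Omega$ the flux scales as $\Gamma\dot R^2$, as in Ref. [3]. It is largest for $\Gamma\sim\Omega$ and then falls as $1/\Gamma$. This decrease is an instance of the quantum Zeno effect [18], which is known to suppress friction in driven systems (see, e.g., Ref. [19]).

We finally look for the largest burst, and start from the second case, where $\gamma=0$ and $\xi(0)=\eta(0)=0$. Let $b=0.72461\ldots$ be the maximum of $\sin^2\theta/\theta$ for $\theta>0$, attained at $\theta_*=1.1655\ldots$, and let $s_*=2\theta_*$. Write $\xi=\frac{16}3\sin^2\theta$ with $0\le\theta\le\pi/2$. Eq. (20) gives $\xi'\le2(\xi-3\xi^2/16)^{1/2}$, and hence $\theta\le\sqrt3\,s/4$. It follows that $\xi/(2s)\le2b/\sqrt3$ for all $s$, and that $\xi<4$ for $s\le s_*$.

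For the opposite bound, note that $\eta'\to1$ as $s\to0$, so $\eta$ is initially positive. While it remains so, $q=\xi-\eta^2$ satisfies

$$q'=2\eta(1-\eta')\le\xi'\sqrt q .$$

This integrates to $\sqrt q\le\xi/2$, that is, $\eta^2\ge\xi-\xi^2/4$. Thus $\eta$ cannot vanish for $0<s\le s_*$, and $\xi'\ge2(\xi-\xi^2/4)^{1/2}$ there. Hence $\xi\ge4\sin^2(s/2)$, and $\xi/(2s)\ge b$ at $s=s_*$.

In the original variables, the energy $X$ built up during a time $\Delta$ after a decay satisfies

$$
\begin{aligned}
X&\le\Big(\tfrac{2b}{\sqrt3}+o(1)\Big)\,aN\hbar h^2\Delta &&\text{for }\ \Omega\Delta\le A,\\
X&\ge\big(b-o(1)\big)\,aN\hbar h^2\Delta &&\text{for }\ \Omega\Delta=s_*,
\end{aligned} \tag{22}
$$

for any fixed $A$. The first bound is uniform down to $\Delta=0$, because the Lipschitz estimates give $\xi=O(s^2)$.

Along a given trajectory Eq. (15) is linear. Its solution is an average over histories which evolve unitarily and return to the ground state at Poisson times $\tau_j$ of rate $\Gamma$, and at the bursts. The energy which reaches infinity, $\Delta M_s=\int wL\,d\tau$, is then the average of $\sum_jw(\tau_j)X_j$, where $X_j$ is built up between $\tau_{j-1}$ and $\tau_j$.

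There are three contributions to this sum. Decays occurring at $R>(1-2\sigma)R_{\rm in}$ contribute $O(\sigma N\hbar/R_g)$ by Eq. (19). Intervals longer than $A/\Omega$ number $O(\Omega R_g/A)$, and each yields at most $2I_0(R_{\rm in})\max h^2$, so together they contribute $O(N\hbar/(AR_g))$. For large $N$, all the remaining intervals obey the first bound in Eq. (22), and they form a Riemann sum for at most $\int wh^2d\tau$. We let $N\to\infty$, and then $A\to\infty$ and $\sigma\to0$, to obtain an upper bound valid for every $\Gamma$. A lower bound on the optimum follows by choosing complete decays spaced by $s_*/\Omega$ and summing the second bound in Eq. (22).

It remains to evaluate the integral along the dust trajectory. Put $\dot R=-\sinh\chi$ and $k=1-R_g/(4R_{\rm in})$. Then $\cosh\chi=k+R_g/(4R)$ and $w=2k-e^\chi$, which vanishes at the horizon. With $k_BT_H=\hbar/(4\pi R_g)$ we find

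$$
\hbar\!\int wh^2d\tau=k_BT_H\,f(k),\qquad f(k)=\frac{64\pi}{9}\int_0^{\ln2k}(2k-e^\chi)\sinh^2\!\chi\;d\chi . \tag{23}
$$

Let $\Delta M_s^{\max}$ be the supremum over all $\Gamma(\tau)$ of the energy radiated before the horizon is reached. Inserting the values of $a$ and $b$, we have proved

$$
0.608\,f(k)\ \le\ \liminf_{N\to\infty}\frac{\Delta M_s^{\max}}{Nk_BT_H}\ \le\ \limsup_{N\to\infty}\frac{\Delta M_s^{\max}}{Nk_BT_H}\ \le\ 0.7081\,f(k). \tag{24}
$$

Now $f(1)=\frac{64\pi}{9}\left(\frac{35}{48}-\ln2\right)=0.8046\ldots$, and $0<f'<5.46$ for $7/8\le k\le1$. *For any fixed $R_{\rm in}/R_g\ge100$ and all sufficiently large $N$, we therefore have*

$$
0.48\;Nk_BT_H\ \le\ \Delta M_s^{\max}\ \le\ 0.57\;Nk_BT_H,\qquad Nk_BT_H=\frac{\hbar}{8\pi Gm}. \tag{25}
$$

The upper bound also holds for smaller initial radii. The scale of the largest burst does not depend on the mass of the shell. It is about $5\cdot10^{33}$ erg for $m=1$ GeV.

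In conclusion, the non-adiabatic excitation of a thin bosonic shell cannot appreciably slow its collapse, however strongly the internal motion is coupled to radiation. When the shell decays to its ground state, the output is largest for decay times comparable to the internal period, and amounts to about $k_BT_H/2$ per boson. The dependence on the coupling, which Ref. [3] identified as a difference from the Hawking effect, is absent from this optimum. However, $T_H$ enters only because the contraction rate near the horizon is of order $1/R_g$, and no thermal spectrum is implied. All these statements concern the spherical semiclassical model (1)–(3), which omits tidal corrections, vacuum radiation and any direct force of the radiation field on $R$. Eqs. (21) and (25) further rely on the decay law (15), which we have not derived from a field Hamiltonian. Such a derivation, and the exact constant in Eq. (25), remain open.

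| $R/R_g$ | $\lvert\dot R\rvert$ for dust | lower bound on $\lvert\dot R\rvert$ | upper bound on $\mathcal E/Nm$ |
|:-:|:-:|:-:|:-:|
| 10 | 0.159 | 0.156 | $2.3\cdot10^{-4}$ |
| 5 | 0.276 | 0.269 | $1.2\cdot10^{-3}$ |
| 2 | 0.488 | 0.455 | $7.5\cdot10^{-3}$ |

**Table 1.** The bounds (13) and (10) for $N=2\cdot10^{40}$ and $m=1$ GeV, as in Ref. [3]. We have chosen $R_{\rm in}=20R_g$, for which Eq. (5) gives $\delta_{\rm in}<0.242R_g$. The entries hold for every value of the radiation coupling.

**References**

[1] S.W. Hawking, Commun. Math. Phys. **43** (1975) 199.

[2] G.L. Alberghi, R. Casadio, G.P. Vacca and G. Venturi, Class. Quantum Grav. **16** (1999) 131, gr-qc/9808026.

[3] R. Casadio, *Gravitational collapse of a radiating shell and radiation bursts*, gr-qc/0107006.

[4] G.L. Alberghi, R. Casadio, G.P. Vacca and G. Venturi, Phys. Rev. D **64** (2001) 104012, gr-qc/0102014.

[5] G.L. Alberghi and R. Casadio, gr-qc/0306002.

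[6] G.L. Alberghi, R. Casadio and D. Fazi, gr-qc/0601062.

[7] A. Paranjape and T. Padmanabhan, Phys. Rev. D **80** (2009) 044011.

[8] R. Brustein, A.J.M. Medved and H. Meir, arXiv:2603.24729; F. Del Porro and F. Di Filippo, arXiv:2609.09283.

[9] V. Baccetti, R.B. Mann and D.R. Terno, arXiv:1610.07839.

[10] P. Chen, W.G. Unruh, C.-H. Wu and D.-h. Yeom, arXiv:1710.01533.

[11] W. Israel, Nuovo Cimento B **44** (1966) 1.

[12] G.L. Alberghi, R. Casadio and G. Venturi, Phys. Rev. D **60** (1999) 124018.

[13] R.L. Hall and H.R. Post, Proc. Phys. Soc. **90** (1967) 381.

[14] H.J. Brascamp and E.H. Lieb, J. Funct. Anal. **22** (1976) 366; A. Prékopa, Acta Sci. Math. (Szeged) **34** (1973) 335.

[15] V. Banica, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) **3** (2004) 139.

[16] O. Bohigas, A.M. Lane and J. Martorell, Phys. Rep. **51** (1979) 267.

[17] R. Karplus and J. Schwinger, Phys. Rev. **73** (1948) 1020.

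[18] B. Misra and E.C.G. Sudarshan, J. Math. Phys. **18** (1977) 756.

[19] S. Memić, R. Wagner, S.F. Huelga and M.B. Plenio, arXiv:2605.18367.
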